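\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,palatino}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\newcommand{\K}{\mathbf K}
\newcommand{\Kb}{\overline{\mathbf K}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Finite group actions on free Lie algebras are linearizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite group of automorphisms of a free Lie algebra of finite rank, over a field of characteristic zero, is conjugate to a group of linear automorphisms. The same holds for every reductive group, connected or not. More generally, any linear algebraic group of automorphisms preserves the degree filtration of some weighted basis. The proof trades the group for a connection on a twisted form of the free Lie algebra. The twisted form is shown to be free by means of filtered module retractions coming from the Poincar\'e--Birkhoff--Witt theorem.
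\end{abstract}

\maketitle

\section{Linear and non-linear automorphisms}

\begin{para}
Let $F=\Lie(x_1,\dots,x_n)$ be a free Lie algebra over a field $\K$. An invertible linear substitution of the generators extends to an automorphism, so $\GL_n(\K)$ is a subgroup of $\Aut(F)$. For $n\le2$ there are no other automorphisms \cite{Cohn64}.
\end{para}

\begin{para}
From three generators on, the group $\Aut(F)$ is infinite-dimensional, and its elements of finite order need not look linear. For instance,
\[
x\longmapsto-x+[y,z],\qquad y\longmapsto y,\qquad z\longmapsto z
\]
is an involution. It becomes linear in the basis $x-\frac12[y,z]$, $y$, $z$. The \emph{linearization problem} asks whether such a change of basis exists for every finite group of automorphisms. We show that it does.
\end{para}

\begin{thm}\label{main}
Let $F$ be a free Lie algebra of finite rank $n$ over a field $\K$ of characteristic zero. Every finite subgroup of $\Aut(F)$ is conjugate to a subgroup of $\GL_n(\K)$.
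\end{thm}

\begin{para}
The proof applies to arbitrary algebraic groups. A \emph{weighted basis} of $F$ is a free generating set together with a positive real weight for each generator. It makes $F$ a graded Lie algebra, and so defines a degree function and an increasing filtration $F_{\le d}$.
\end{para}

\begin{thm}\label{main2}
Let $G$ be a linear algebraic group over a field of characteristic zero, acting rationally by automorphisms on a free Lie algebra $F$ of finite rank. Then $F$ has a weighted basis whose filtration is $G$-stable. If $G$ is reductive, not necessarily connected, then $F$ is freely generated by a $G$-submodule.
\end{thm}

\begin{para}
The closest earlier result is due to Shevelin, who proved Theorem~\ref{main} for $n=3$; see the account and references given by Naurazbekova and Umirbaev \cite{NU}. To our knowledge the theorem is new for $n\ge4$. Its analogues in other varieties of algebras tend to fail. The same paper \cite{NU} constructs a non-linearizable action of $S_3$ on free metabelian Lie algebras. Reductive group actions on a polynomial ring are linearizable in two variables \cite{Kambayashi}, but not in general \cite{Schwarz}, even for finite groups \cite{MMP}. Lamy and Przytycki \cite{LP} linearized finite groups of tame polynomial automorphisms in three variables, by showing that a space of weighted coordinate systems has non-positive curvature. We also move through weighted bases, but use no curvature.
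\end{para}

\begin{para}
The obvious first attempt is to average. This produces a $G$-stable complement of $[F,F]$, which freely generates the pronilpotent completion of $F$. Nothing forces it to generate $F$ itself: already $x+[x,y]$ and $y$ generate a proper subalgebra of $\Lie(x,y)$. The difficulty is thus to obtain a change of basis involving only finitely many terms.
\end{para}

\begin{para}
Part of our argument resembles an idea of Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW22,CPRW19}. They descend solutions of non-linear equations from an associative setting to a commutative or Lie setting. No retraction of algebras is available for this, but the Poincar\'e--Birkhoff--Witt (PBW) theorem provides a retraction of \emph{modules}. That turns out to suffice, provided the retraction respects the filtrations, so that it can be applied to leading terms.

Their criterion \cite[Theorem 1.7]{CPRW19} concerns complete filtrations, which we have to avoid. We apply PBW retractions $U(L)\to U(N)$ to \emph{flat} derivations. These are the solutions of a quadratic equation, and they give rise to free product decompositions. The retractions do not preserve flatness in general, but they do on leading terms, as in Lemma~\ref{saturated} and Proposition~\ref{deep}. The outcome is the first of our two ingredients.
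\end{para}

\begin{prop}\label{forms}
Let $L$ be a finitely generated Lie algebra over a field $\K$ of characteristic zero. If $L\otimes\Kb$ is free, then $L$ is free.
\end{prop}

\begin{para}
This linearizes Galois actions, but Theorem~\ref{main} is about actions which are trivial on scalars. To pass from one to the other, we twist $F$ by a generic $G$-torsor. The result is a Lie algebra over a function field, and it is free by Proposition~\ref{forms}. The group has disappeared, but its invariant subspaces can be recovered as the subspaces stable under differentiation. The advantage is that a derivation raises degrees by a bounded amount, whereas an automorphism can multiply them.

Call a pair $Z\subset Y\subset F$ a \emph{splitting} if $F=Z*\Lie(u)$ and $Y=Z\oplus\bigoplus_jU(Z)\cdot u_j$ for some family $u=(u_j)$. Here $*$ is the free product and the dot is the adjoint action. The splitting is \emph{proper} if $Z\neq F$. The second ingredient is the following.
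\end{para}

\begin{prop}\label{connections}
Let $F\ne0$ be a free Lie algebra of finite rank over a field $E$ of characteristic zero. Let $\xi_1,\dots,\xi_m$ be derivations of $E$, and let $\nabla_1,\dots,\nabla_m$ be derivations of the Lie ring $F$ with $\nabla_i(cz)=\xi_i(c)z+c\nabla_iz$ for $c\in E$, $z\in F$. Suppose that each $[\nabla_i,\nabla_j]$ is a linear combination of the $\nabla_l$, and that $F$ is a union of finite-dimensional subspaces stable under all $\nabla_i$. Then $F$ has a proper splitting stable under all $\nabla_i$.
\end{prop}

\begin{para}
Section~\ref{sec:pbw} introduces flat derivations. Proposition~\ref{connections} is proved in Section~\ref{sec:weights}, and Proposition~\ref{forms} in Sections~\ref{sec:linear} and~\ref{sec:forms}. The two are combined in Section~\ref{sec:groups}.
\end{para}

\begin{para}
All fields have characteristic zero. Some such hypothesis is needed, since in characteristic $p$ the automorphism $x\mapsto x+[y,z]$ has order $p$ and trivial linear part. Modules are left modules unless stated otherwise, and tensor products over the field carry the diagonal action.

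We use two classical facts without comment. Subalgebras of free Lie algebras are free (Shirshov--Witt, see \cite[Theorem 2.5]{Reutenauer}). Over a free associative algebra, submodules of free modules are free, of well-defined rank \cite{Cohn06}; in particular, finitely generated submodules of finitely presented modules are finitely presented. For graded subalgebras and submodules the bases can be taken homogeneous.
\end{para}

\section{Derivations and the Poincar\'e--Birkhoff--Witt theorem}\label{sec:pbw}

\begin{para}\label{pbw}
Let $L$ be a Lie algebra, $U=U(L)$ its enveloping algebra, and $I$ the augmentation ideal. Write $\Delta u=\sum u_{(1)}\otimes u_{(2)}$ for the coproduct. For every module $M$ the module $M\otimes U$ is free, on any vector space basis of $M\otimes1$.

Let $N\subset L$ be a subalgebra, and $(y_i)$ an ordered basis of a complementary subspace. By PBW, the ordered monomials $y^\alpha$ are a basis of $U$ both as a left and as a right $U(N)$-module, and $L\cap UN=N$. The coefficient of $1$ in $U=\bigoplus U(N)y^\alpha$ is a $U(N)$-linear map $U\to U(N)$, which we call a \emph{PBW retraction}.
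\end{para}

\begin{para}\label{basis}
A subset $X\subset L$ generates $L$ freely if and only if it is a basis of the left module $I$. Necessity is clear. Conversely, if $X$ is a basis of $I$, then the subalgebra $N$ that it generates satisfies $N=L\cap UN=L$. Let $R$ be the kernel of $\Lie(X)\to L$. The standard exact sequence $0\to R/[R,R]\to U^{(X)}\to I\to0$ shows that $R$ is perfect. Since $R$ is free, it vanishes.
\end{para}

\begin{para}
A \emph{derivation} from $L$ to a module $V$ is a linear map with $D[z,z']=zDz'-z'Dz$. It extends uniquely to a module map $I\to V$, and we put $D(1)=0$. When $V=U$ the action is always \emph{left multiplication}. For a basis $(x_j)$ of a free Lie algebra, the \emph{Fox derivatives} are the derivations $\partial_i\colon L\to U$ with $\partial_ix_j=\delta_{ij}$.

A \emph{connection along $D$} on a module $M$ is a linear map $P\colon M\to M\otimes V$ such that $P(zm)=z\,P(m)+m\otimes Dz$ for $z\in L$. It follows that
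\begin{equation}\label{leibniz}
P(um)=u\,P(m)+\sum u_{(1)}m\otimes Du_{(2)}\qquad(u\in U).
\end{equation}
Let $Z\subset L$ be the kernel of $D$, which is a subalgebra, and let $W$ be a $U(Z)$-module. The induced module $U\otimes_{U(Z)}W$ has a unique connection $\delta$ vanishing on $W$. In particular $U$ has the connection $\delta(u)=\sum u_{(1)}\otimes Du_{(2)}$. The next lemma is a form of the imprimitivity theorem, cf.\ \cite{Blattner}.
\end{para}

\begin{lem}\label{induced}
Filter $U\otimes_{U(Z)}W=\bigoplus y^\alpha\otimes W$ by $|\alpha|$. If $m$ has degree $k\geq1$, then $\delta(m)$ is non-zero of degree exactly $k-1$. Consequently $\ker\delta=W$, and every submodule $M$ with $\delta(M)\subset M\otimes V$ equals $U\otimes_{U(Z)}(M\cap W)$.
\end{lem}

\begin{proof}
The leading term of $\delta(y^\alpha\otimes w)$ is $\sum_i\alpha_i(y^{\alpha-e_i}\otimes w)\otimes Dy_i$. The $Dy_i$ are linearly independent, and a non-constant polynomial has a non-zero partial derivative. This proves the first assertion. For the last one, divide by $U\otimes_{U(Z)}(M\cap W)$ to reduce to the case $M\cap W=0$. A non-zero element of $M$ of least degree would then contradict the first assertion.
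\end{proof}

\begin{para}
Now let $V=U^s$, so that $\delta$ maps $V$ to $V\otimes V$. Let $\tau$ exchange the two factors, and put $\Phi=\delta+\tau\delta$. Then
\begin{equation}\label{phi}
\Phi(zv)=z\,\Phi(v)+v\otimes Dz+Dz\otimes v\qquad(z\in L,\ v\in V).
\end{equation}
Similarly $(D\otimes D)\Delta(zu)=z\,(D\otimes D)\Delta u+Du\otimes Dz+Dz\otimes Du$ for $u\in I$. Hence the \emph{curvature}
\[
C=\Phi\circ D-(D\otimes D)\Delta\colon I\longrightarrow V\otimes V
\]
is a module map. Equivalently, $z\mapsto C(z)=\Phi(Dz)$ is a derivation from $L$ to the free module $V\otimes V$. We call $D$ \emph{flat} if $C=0$. Fox derivatives are flat, as one checks on the generators. There is a converse.
\end{para}

\begin{lem}\label{flat}
Let $D\colon L\to U^s$ be flat, and suppose that its kernel $Z$ is a free Lie algebra. Put $Y=\{z\in L: Dz\in U(Z)^s\}$. Then $(Z,Y)$ is a splitting of $L$. If $L$ is graded by a weighted basis and $D$ is homogeneous, then the elements $u_j$ of the splitting can be chosen homogeneous.
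\end{lem}

\begin{proof}
For $v\in I$ we have $\delta(Dv)+\tau\delta(Dv)=(D\otimes1)\delta(v)$. The second and third terms lie in $D(I)\otimes V$. Thus $D(I)$ is stable under $\delta$, and Lemma~\ref{induced} gives $D(I)=U\otimes_{U(Z)}M$ with $M=D(I)\cap U(Z)^s$.

Let $\Sigma$ be the kernel of $D$ on $I$. If $Dv\in M$, then $\delta(Dv)=0$, so $\delta(v)\in(\K\oplus\Sigma)\otimes V$. For $v\in\Sigma$ the component of $\delta(v)$ in $\K\otimes V$ is $1\otimes Dv=0$. So $\Sigma$ is stable under $\delta$, and $\Sigma=UZ$. For general $v$ with $Dv\in M$, Lemma~\ref{induced} now shows that the image of $v$ in $U/UZ$ has degree at most one, that is, $v\in L+UZ$. Therefore $M=D(Y)$.

The $U(Z)$-module $M$ is free. Choose $u_j\in Y$, homogeneous in the graded case, such that the $Du_j$ are a basis of $M$. Together with a basis of $Z$, the $u_j$ form a basis of $I$, so $L=Z*\Lie(u)$ by \S\ref{basis}. Finally $D(p\cdot u_j)=pDu_j$ for $p\in U(Z)$, which gives the required description of $Y$.
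\end{proof}

\begin{para}
We record how $\delta$ interacts with the PBW decomposition. Let $D\colon L\to U$ be a derivation and $N\subset L$ a subalgebra. For $z\in N$ write $Dz=\sum D_\alpha(z)y^\alpha$. Each $D_\alpha\colon N\to U(N)$ is a derivation; let $\delta_\alpha$ be its connection on $U(N)$. By \eqref{leibniz},
\begin{equation}\label{coefficients}
\delta(uy^\alpha)=\sum_\beta\delta_\beta(u)\,(y^\alpha\otimes y^\beta)+u\,\delta(y^\alpha)\qquad(u\in U(N)).
\end{equation}
In the last term, the first tensor factor involves only monomials which properly divide $y^\alpha$.
\end{para}

\section{Raising weights}\label{sec:weights}

\begin{para}\label{maximum}
Both proofs in this section maximize the sum of the weights over a class of weighted bases. The class is defined by the inequalities $w_j\ge1$, together with upper bounds, affine in the weights, on the degrees of finitely many elements. If the class is non-empty and its weights are bounded, then the maximum is attained. Indeed, the elements in question then have bounded length in the generators, so there are only finitely many possibilities for the multidegrees occurring in them. For each possibility, the allowed weights form a compact polyhedron.

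Note also that all homogeneous bases for a given grading have the same weights up to order, namely those of $F/[F,F]$. The following lemma is a version of the rank theorem of Mikhalev--Zolotykh and Umirbaev, and the device of raising weights comes from \cite{MZ}.
\end{para}

\begin{lem}\label{rank}
Let $S$ be a finite subset of a free Lie algebra of finite rank, and let $H$ be a free factor of least rank containing $S$. Every derivation from $H$ to a free $U(H)$-module which vanishes on $S$ is zero.
\end{lem}

\begin{proof}
Suppose not. Taking a coordinate gives a non-zero derivation $H\to U=U(H)$ vanishing on $S$. Fix a large $\ell$, and consider the weighted bases of $H$ with weights at least $1$ for which $S\subset H_{\le\ell}$. Every generator occurs in $S$, so the weights are at most $\ell$. Maximize their sum, and let $\bar S$ consist of the components of degree $\ell$ of the elements of $S$.

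Identify a derivation $H\to U$ with its values on the $n$ generators. Those which vanish on $\bar S$ form a graded right submodule $T\subset U^n$. It is non-zero, as it contains the leading term of our derivation. It is a direct summand, being the kernel of a map to a free module. Hence $T\not\subset U^nI$, and $T$ contains a non-zero homogeneous derivation of negative degree.

Let $D\in T$ be non-zero and homogeneous of least degree $c<0$. Its curvature vanishes on $\bar S$. The coordinates of the curvature, in a homogeneous basis of $U\otimes U$, are therefore elements of $T$ of degree at most $2c<c$. So $D$ is flat, and by Lemma~\ref{flat} there is a homogeneous basis of $H$ with a generator that does not occur in $\bar S$. The weight of that generator can be raised a little, a contradiction.
\end{proof}

\begin{para}
We turn to Proposition~\ref{connections}. Improving a filtration by means of the leading term of a connection is reminiscent of Simpson's modifications \cite{Simpson}. The invariant derivation below is found as in Borel's fixed point theorem.
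\end{para}

\begin{proof}[Proof of Proposition~\ref{connections}]
Let $n$ be the rank of $F$. Fix $e>0$, and call a weighted basis $(x_j,w_j)$ \emph{admissible} if $w_j\ge1$ and $\deg\nabla_ix_j\le w_j+e$ for all $i,j$. Then $\deg\nabla_iz\le\deg z+e$ for all $z\in F$. We take $e$ so large that an admissible basis exists.

We claim that the weights of admissible bases are unbounded. If not, choose one which maximizes $\sum w_j$. For $z$ homogeneous of degree $d$, let $\theta_iz$ be the component of $\nabla_iz$ of degree $d+e$. Since $e>0$, the map $\theta_i$ is an $E$-linear derivation of the Lie algebra $F$. The $\theta_i$ commute, because $[\nabla_i,\nabla_j]$ raises degrees by at most $e<2e$. They are locally nilpotent, because $\theta_i^kz$ is the component of $\nabla_i^kz$ of degree $d+ke$, and the $\nabla_i^kz$ stay in a finite-dimensional subspace.

Extend $\theta_i$ to $U$, and let it act on derivations $D\colon F\to U$ by $D\mapsto\theta_iD-D\theta_i$. This action is locally nilpotent, since $D$ is determined by finitely many values. If $D\neq0$ is flat and homogeneous, then
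\[
\exp(c\theta_i)\circ D\circ\exp(-c\theta_i)
\]
is flat for every $c\in E$ and is a polynomial in $c$. Flatness is a homogeneous quadratic condition, so the leading coefficient of this polynomial is flat too. It is also homogeneous, and it commutes with $\theta_i$. Starting from a Fox derivative and doing this for $i=1,\dots,m$ in turn, we obtain a flat homogeneous $D\ne0$ commuting with every $\theta_i$.

The splitting $(Z,Y)$ given by Lemma~\ref{flat} is proper and stable under the $\theta_i$. Take a homogeneous basis of $F$ consisting of a basis of $Z$ and the elements $u_j$. It is admissible, with the same weights as before. If $z$ is one of the generators of $Z$, then $\theta_iz$ involves no $u_l$. Each monomial of $\theta_iu_j$ contains at most one factor $u_l$. So the basis remains admissible when the weights of all the $u_j$ are raised by the same small amount. This contradicts maximality and proves the claim.

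Choose now an admissible basis whose largest weight $w$ exceeds $(2n-1)e$. List the generators by decreasing weight. Let $u$ consist of those which precede the first drop by more than $e$, or of all generators if there is no such drop. Let $Z$ be generated by the others. The least weight $w'$ in $u$ satisfies $w'\ge w-(n-1)e$.

For a generator $z$ of $Z$ we have $\deg\nabla_iz<w'$, so $\nabla_iz\in Z$. Moreover $\deg\nabla_iu_j\le w+e<2w'$, so each monomial of $\nabla_iu_j$ contains at most one factor from $u$. Thus the splitting defined by $Z$ and $u$ is stable under all $\nabla_i$.
\end{proof}

\section{Linear extensions}\label{sec:linear}

\begin{para}
Call a Lie algebra $L$ over $\K$ a \emph{form} if $L\otimes\Kb$ is free. Subalgebras and free products of forms are forms. In this section we treat those forms which arise from a free Lie algebra by adjoining solutions of linear equations.
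\end{para}

\begin{para}\label{normal form}
Let $B$ be a Lie algebra, $M$ a $B$-module containing the adjoint module $B$, and $Q=M/B$. Let $B[M]$ be the Lie algebra generated by the vector space $M$, with relations $[z,m]=z\cdot m$ for $z\in B$ and $m\in M$.

The enveloping algebra $U$ of $B[M]$ has a PBW basis, consisting of the words in a basis of a complement of $B$ in $M$, followed by the ordered monomials in a basis of $B$. This is an instance of the diamond lemma \cite{Bergman}: the ambiguities $zz'z''$ and $zz'm$ are resolved by the Jacobi identity and the module axiom. In particular $B$ embeds in $B[M]$. Let $U^{[d]}$ be spanned by the basis elements whose word has length at most $d$. This is an algebra filtration, and
\[
\gr_dU=Q^{\otimes d}\otimes U(B)
\]
is a free $U(B)$-module. Hence there are $U(B)$-linear retractions $U\to U^{[d]}$.
\end{para}

\begin{para}\label{tower}
The construction can be done in stages. Let $B\subset M_1\subset M$ be submodules and put $B_1=B[M_1]$. Let $M_2$ be the pushout of
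\[
B_1\longleftarrow U(B_1)\otimes_{U(B)}M_1\longrightarrow U(B_1)\otimes_{U(B)}M.
\]
Then $M_2$ contains $B_1$, with quotient $U(B_1)\otimes_{U(B)}(M/M_1)$. Comparing universal properties gives $B[M]=B_1[M_2]$.
\end{para}

\begin{prop}\label{linear}
Let $A\subset B$ be free Lie algebras of finite rank. Suppose that $M/B\cong U(B)\otimes_{U(A)}Q_A$ for a finitely presented $U(A)$-module $Q_A$. If $B[M]$ is a form, then it is free.
\end{prop}

\begin{para}\label{system}
We will argue by induction on the rank of $A$. Present $Q_A$ by generators $b=(b_1,\dots,b_m)$ and relations $qb=0$, where $q$ is a $k\times m$ matrix over $U(A)$ with left linearly independent rows. Lifting the generators to $M$ gives
\[
B[M]=\widehat B/(r),\qquad\widehat B=B*\Lie(b),\qquad r=q\cdot b-w,
\]
for a column $w\in B^k$. Conversely, every such \emph{system} $(q,w)$ defines a module $M$ as in the proposition. Put
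\[
J=U(A)^k\cap\{D(r)\ :\ D\colon\widehat B\to U(\widehat B)\text{ a derivation with }D(A)=0\}.
\]
This is a right $U(A)$-module containing the columns of $q$. Call the system \emph{saturated} if $J$ is generated by these columns. Since $J$ is defined by linear conditions, saturation is preserved by extension of the ground field.
\end{para}

\begin{lem}\label{saturate}
There are a finite set $b'$ and a matrix $q'$ over $U(A)$ such that the system $q\cdot b+q'\cdot b'=w$ is saturated and defines a Lie algebra isomorphic to $B[M]*\Lie(b')$.
\end{lem}

\begin{proof}
Let $H$ be a free factor of $\widehat B$ of least rank containing $A$ and $r$. Let $\mathcal D$ be the set of derivations $D\colon H\to U(H)$ with $D(A)=0$ and $D(r)\in U(A)^k$. Composing with a PBW retraction onto $U(H)$ shows that $J=\{D(r):D\in\mathcal D\}$.

A finite family in $\mathcal D$ is a derivation $H\to U(H)^s$ whose curvature vanishes on $A$ and on $r$. By Lemma~\ref{rank} it is flat, so its kernel $Z$ is a free factor by Lemma~\ref{flat}. Choose the family so that $Z$ has least rank. Nested free factors of the same rank coincide, so all members of $\mathcal D$ vanish on $Z$. By Lemma~\ref{flat} again, $H=Z*\Lie(u)$ and $r=z+g\cdot u$, with $z\in Z^k$ and $g$ a matrix over $U(Z)$. Thus $D(r)=gD(u)$ whenever $D(Z)=0$. Applying a PBW retraction onto $U(Z)$, we find that $J$ is the kernel of the natural map
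\[
U(A)^k\longrightarrow T=U(Z)^k/gU(Z)^{|u|}.
\]

We claim that $J$ is finitely generated. By a theorem of Lewin \cite{Lewin}, a finitely presented module over a free associative algebra of finite rank has a free submodule of finite codimension. Let $T'\subset T$ be such a submodule, and let $T_A$ be the image of $U(A)^k$. Since $T'$ is free over $U(A)$, so is $T_A\cap T'$. The quotient $T_A/(T_A\cap T')$ is finite-dimensional, hence finitely presented. It follows that $T_A\cap T'$ has finite rank, so $T_A$ is finitely presented. This proves the claim.

Let the columns of $q'$ generate $J$, and write $q'=gp$ with $p$ a matrix over $U(Z)$. Consider the automorphism of $\widehat B*\Lie(b')$ which sends $u$ to $u+p\cdot b'$, and fixes $Z$, $b'$ and a free complement of $H$. It fixes $A$ and sends $r$ to $r+q'\cdot b'$. This gives the isomorphism. The module $J$ is not changed by this automorphism. Nor is it changed by adjoining the free generators $b'$, by a PBW retraction onto $U(\widehat B)$. So the new system is saturated.
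\end{proof}

\begin{lem}\label{saturated}
Suppose that $A\ne0$, that the system is saturated, and that $L=B[M]$ is free. Then $Q_A$ has a connection along some non-zero flat derivation $A\to U(A)$.
\end{lem}

\begin{proof}
Choose a Fox derivative $D\colon L\to U$ which does not vanish on $A$. Let $d$ be least such that $D(A)\subset U^{[d]}$. Choose a basis $(y_i)$ of a complement of $A$ in $L$, adapted to the filtration $L\cap U^{[j]}$, and give each $y_i$ its filtration degree as weight. By PBW, $U^{[j]}$ is the sum of the $U(A)y^\alpha$ with $y^\alpha$ of weight at most $j$.

Only finitely many of the coefficients $D_\alpha\colon A\to U(A)$ are non-zero. Among them choose $D_\gamma$ with $y^\gamma$ of weight $d$ and maximal for divisibility. For $a\in A$, take the coefficient of $y^\gamma\otimes y^\gamma$ in the identity $\Phi(Da)=0$. By \eqref{coefficients} it equals $\delta_\gamma(D_\gamma a)+\tau\delta_\gamma(D_\gamma a)$. Hence $D_\gamma$ is flat. The coefficient of $y^\gamma$ defines a $U(A)$-linear map $\pi\colon\gr_dU\to U(A)$.

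For $p\in U(A)$, induction on the length of $p$ gives
\[
D(p\cdot b_i)=pD(b_i)-\sum(p_{(1)}\cdot b_i)D(p_{(2)}).
\]
Applying $D$ to the relations $q\cdot b=w$, we therefore obtain
\[
qD(b)-D(w)=\kappa,\qquad\text{where }\ \kappa=\sum(q_{(1)}\cdot b)D(q_{(2)})\in(U^{[d+1]})^k.
\]
Put $\kappa_0=\sum q_{(1)}b\otimes D_\gamma(q_{(2)})\in(Q_A\otimes U(A))^k$. Let $\lambda\colon Q_A\otimes U(A)\to U(A)$ be a coordinate function of this free module. Define a $U(B)$-linear map $\rho$ as the composite
\[
U\longrightarrow U^{[d+1]}\longrightarrow Q\otimes\gr_dU=U(B)\otimes_{U(A)}(Q_A\otimes\gr_dU)\longrightarrow U(B).
\]
Here the first arrow is a retraction from \S\ref{normal form}, and the last is induced by $\lambda\circ(1\otimes\pi)$. Then $\rho$ vanishes on $U^{[d]}$, and $\rho(\kappa)=\lambda(\kappa_0)$.

Consider the derivation $\widehat B\to U(\widehat B)$ which agrees with $\rho D$ on $B$ and on the $b_i$. It vanishes on $A$, so its value on $r$ is $q\,\rho D(b)-\rho D(w)=\lambda(\kappa_0)$. By saturation, $\lambda(\kappa_0)\in qU(A)^m$. This holds for every coordinate $\lambda$, so $\kappa_0+qv=0$ for some $v\in(Q_A\otimes U(A))^m$. In view of \eqref{leibniz}, this says exactly that $b_i\mapsto v_i$ defines a connection on $Q_A$ along $D_\gamma$.
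\end{proof}

\begin{para}
For a form, Lemma~\ref{saturated} applies only over $\Kb$. The next lemma draws a conclusion over $\K$. The point is that the connections along the Galois conjugates of the derivation commute with each other.
\end{para}

\begin{lem}\label{filtration}
Let $A$ be free of finite rank, and let $Q$ be a finitely presented $U(A)$-module. Suppose that $Q\otimes\Kb$ has a connection $P$ along a non-zero flat derivation $D\colon A\otimes\Kb\to U(A)\otimes\Kb$. Then $Q$ has a finite filtration whose subquotients are induced from finitely presented modules over free factors of $A$ of smaller rank.
\end{lem}

\begin{proof}
Write $U=U(A)$. A non-zero map $Q\to U$ has free image, so it splits off a free summand. Free modules are induced from the zero subalgebra, and a connection passes to a direct summand by projection. We may therefore assume that every map from $Q$ to a free module is zero. The same then holds over $\Kb$.

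Work over $\Kb$ for the moment. By the \emph{operators} of $P$ we mean the maps $(1\otimes\lambda)P$, for linear forms $\lambda$ on $U$. The defining identity of a connection and \eqref{phi} show that $(P\otimes1)P-(1\otimes\Phi)P$ is a module map from $Q$ to the free module $Q\otimes U\otimes U$. Hence
\[
(P\otimes1)P=(1\otimes\Phi)P.
\]
It follows that an element $m$ and the first tensor components of $P(m)$ span a finite-dimensional subspace stable under all operators. It also follows that if $P(m)=m\otimes h$ with $m\ne0$, then $h\otimes h=\Phi(h)$. This forces $h=0$: if $h$ has PBW degree $j$, then $\Phi(h)\in U_{<j}\otimes U+U\otimes U_{<j}$, and this subspace does not contain $h\otimes h$.

The pair $(D,P)$ is determined by finitely many values, so it has finitely many Galois conjugates. Let $P'$ and $P''$ be conjugates of $P$, possibly equal. Then $(P'\otimes1)P''-(1\otimes\tau)(P''\otimes1)P'$ is again a module map to a free module, so it vanishes. Thus the operators of all the conjugates commute. Together they generate an algebra which acts locally finitely. They have no non-zero common eigenvalue, so they act nilpotently on each finite-dimensional stable subspace.

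Write $D=\sum_{i=1}^sc_iD_i$ and $P=\sum_{i=1}^s c_iP_i$, where the $c_i\in\Kb$ are linearly independent over $\K$, and $D_i$, $P_i$ are defined over $\K$. Then $(P_i)$ is a connection on $Q$ along the non-zero derivation $(D_i)\colon A\to U^s$. Each $P_i$ is a linear combination of conjugates of $P$. So there are finite-dimensional $\K$-subspaces $Q_0\supset Q_1\supset\dots\supset Q_l=0$ of $Q$ such that $UQ_0=Q$ and $P_i(Q_j)\subset Q_{j+1}\otimes U$.

By \eqref{leibniz}, the kernel of the map from the free module on $Q_j$ onto $UQ_j/UQ_{j+1}$ is stable under $\delta$. It is finitely generated. By Lemma~\ref{induced}, the module $UQ_j/UQ_{j+1}$ thus has a finite presentation matrix over $U(Z)$, where $Z=\bigcap\ker D_i$. This matrix involves finitely many elements of $Z$. By Lemma~\ref{rank} they lie in a free factor on which all $D_i$ vanish, and such a factor is proper.
\end{proof}

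\begin{proof}[Proof of Proposition~\ref{linear}]
If $A=0$, then $M/B$ is a free module and $B[M]$ is a free product of free Lie algebras. Let $A\neq0$. By Lemma~\ref{saturate}, $B[M]$ embeds in a form defined by a saturated system with the same $A$ and $B$. So we may assume that the system is saturated.

Apply Lemma~\ref{saturated} over $\Kb$, and then Lemma~\ref{filtration}. The resulting filtration of $Q_A$ gives, by \S\ref{tower}, a chain $B=B_0\subset B_1\subset\dots\subset B_l=B[M]$. Each $B_j$ is a finitely generated form. It is obtained from $B_{j-1}$ as in the proposition, with $A$ replaced by a subalgebra of smaller rank. By induction $B_1,\dots,B_l$ are free, one after the other.
\end{proof}

\section{Forms of free Lie algebras}\label{sec:forms}

\begin{para}
We first show that a sufficiently deep ideal of a form is free. Proposition~\ref{linear} will then let us climb back up, one dimension at a time.
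\end{para}

\begin{prop}\label{deep}
A finitely generated form $L$ has an ideal $N$ which is a free Lie algebra, and such that $L/N$ is nilpotent.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ generate $L$. The surjection $U^n\to I$ splits over $\Kb$. Applying a $\K$-linear retraction $\Kb\to\K$ shows that it splits over $\K$. So there is a derivation $D=(D_i)\colon L\to U^n$ with $z=\sum D_i(z)x_i$ for all $z\in L$. Its curvature satisfies
\begin{equation}\label{curvature}
C(z)=\sum_lD_l(z)\,C(x_l).
\end{equation}
Let $c\ge0$ be an integer bounding the total PBW degrees of the $C(x_l)$.

Let $X_0$ be the span of the $x_i$, and put $X_{j+1}=X_j+[X_j,X_j]$. Since $L$ is residually nilpotent, some term $N$ of its lower central series satisfies $N\cap X_c=0$. Decompose $U=\bigoplus U(N)y^\alpha$, and let $U^{(k)}$ be the sum over $|\alpha|\le k$. The associated graded ring is $U(N)\otimes\operatorname{Sym}(L/N)$. On $N$ write $D_i=\sum D_{i\alpha}y^\alpha$. The subalgebras
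\[
N_k=\{z\in N: D_{i\alpha}z=0\text{ for all $i$ and all }|\alpha|>k\}
\]
exhaust $N$. We show that $N_c=0$, and that for $k>c$ the algebra $N_k$ is the free product of $N_{k-1}$ and a free Lie algebra.

For the first claim, we have
\[
U^{(k)}X_j\cap U^{(k)}\subset U^{(k-1)}X_{j+1}\qquad(j\le c),
\]
where $U^{(-1)}=0$. Indeed, let $(z_i)$ be a basis of $X_j$; it remains linearly independent in $L/N$. Suppose that $\sum v_iz_i\in U^{(k)}$ with $v_i\in U^{(k)}$. Exactness of the Koszul complex gives $v_i\equiv\sum_lv_{il}z_l$ modulo $U^{(k-1)}$, with $v_{il}=-v_{li}\in U^{(k-1)}$. So $\sum v_iz_i\equiv\sum_{i<l}v_{il}[z_l,z_i]$ modulo $U^{(k-1)}X_j$, which proves the inclusion. An element of $N_c$ lies in $U^{(c)}X_0\cap U^{(0)}$. Applying the inclusion $c+1$ times shows that it is zero.

Now let $k>c$ and $z\in N_k$. By \eqref{curvature}, $C(z)$ involves only monomials $y^\alpha\otimes y^\beta$ with $|\alpha|+|\beta|\le k+c<2k$. Its $(i,j)$ component is $\delta_j(D_iz)+\tau\delta_i(D_jz)$. We compute the coefficients with $|\alpha|=k$ and $|\beta|\ge k$ by \eqref{coefficients}, and find
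\begin{align*}
\delta_{j\beta}(D_{i\alpha}z)&=0&&\text{if }|\beta|>k,\\
\delta_{j\beta}(D_{i\alpha}z)+\tau\delta_{i\alpha}(D_{j\beta}z)&=0&&\text{if }|\beta|=k.
\end{align*}
By Lemma~\ref{induced}, applied to the derivation $(D_{j\beta})_{|\beta|>k}$ of $N$, the first line says that $D_{i\alpha}z\in U(N_k)$. The second line says that the finite family $(D_{i\alpha})_{|\alpha|=k}$ is a flat derivation of $N_k$. Its kernel is $N_{k-1}$, which is free by induction. Lemma~\ref{flat} gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{forms}]
The ideal of Proposition~\ref{deep} is joined to the whole algebra by a finite chain of ideals, each of codimension one in the next. Call a Lie algebra \emph{locally free} if its finitely generated subalgebras are free. It suffices to show that a form $L$ with a locally free ideal $N$ of codimension one is locally free. Passing to a subalgebra, we may assume that $L$ is generated by $t\notin N$ and $x_1,\dots,x_n\in N$, and must show that $L$ is free.

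We write $L$ as an HNN extension, following Wasserman \cite{Wasserman}. The algebra $L$ is finitely presented, because $L\otimes\Kb$ is. Its relations lie in the ideal generated by the $x_i$. So for some $k\ge1$ they are Lie polynomials in the elements $(\operatorname{ad}t)^jx_i$ with $j\le k$. Let $B\subset N$ be generated by these elements, and let $A$ be generated by those with $j<k$. Both are free. Let $a_1,\dots,a_l$ be a basis of $A$, and put $w_i=[a_i,t]\in B$.

The Lie algebra $\langle B,t\mid a_i\cdot t=w_i\rangle$ maps onto $L$. It is generated by $t$ and the $x_i$, and it satisfies the relations of $L$. Hence it equals $L$. This is a system as in \S\ref{system}, with $q$ the column $(a_i)$ and $Q_A=\K$. By Proposition~\ref{linear}, $L$ is free.
\end{proof}

\section{Group actions}\label{sec:groups}

\begin{para}\label{twist}
Let $G$ be a linear algebraic group over $\K$, and embed it as a closed subgroup of some $\GL_N$. Put $\Omega=\K(\GL_N)$ and $E=\K(\GL_N/G)$. The generic fibre of $\GL_N\to\GL_N/G$ is a $G$-torsor over $E$. Its coordinate ring $R$ is a domain with fraction field $\Omega$. For a rational $G$-module $V$ put
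\[
\widetilde V=(V\otimes R)^G.
\]
By descent along the torsor, this is an exact tensor functor to $E$-vector spaces, and $\widetilde V\otimes_ER=V\otimes R$. For a finite constant group we have $R=\Omega$, and this is ordinary Galois descent.

Left translations commute with $G$. So a basis of $\mathfrak{gl}_N$ gives derivations $\xi_i$ of $E$, $R$ and $\Omega$, and operators $\nabla_i=1\otimes\xi_i$ on $\widetilde V$. The following correspondence is familiar from Picard--Vessiot theory.
\end{para}

\begin{lem}\label{correspondence}
Every $E$-subspace $S\subset\widetilde V$ which is stable under the $\nabla_i$ equals $\widetilde W$ for a $G$-submodule $W\subset V$.
\end{lem}

\begin{proof}
We may assume that $V$ is finite-dimensional. The subspace $S\otimes_E\Omega\subset V\otimes\Omega$ is stable under the $\xi_i$. Take its reduced echelon basis with respect to a basis of $V$. The derivatives of these basis vectors lie in the subspace and have zero pivot entries, so they vanish. The common constants of the $\xi_i$ in $\Omega$ are the elements of $\K$. Hence $S\otimes_E\Omega=W\otimes\Omega$ for a subspace $W\subset V$. Intersecting with $V\otimes R$ gives $S\otimes_ER=W\otimes R$. The left side is $G$-stable, so $W$ is too, and taking invariants gives $S=\widetilde W$.
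\end{proof}

\begin{prop}\label{stable splitting}
If $G$ acts rationally on a non-zero free Lie algebra $F$ of finite rank, then $F$ has a $G$-stable proper splitting.
\end{prop}

\begin{proof}
The Lie algebra $\widetilde F$ over $E$ is finitely generated. The torsor has a point over $\overline E$, so $\widetilde F\otimes_E\overline E\cong F\otimes\overline E$. By Proposition~\ref{forms}, $\widetilde F$ is free. It is the union of the $\nabla$-stable subspaces $\widetilde V$, for the finite-dimensional $G$-submodules $V\subset F$. So Proposition~\ref{connections} provides a proper splitting of $\widetilde F$ stable under the $\nabla_i$. By Lemma~\ref{correspondence} it equals $(\widetilde Z,\widetilde Y)$, for $G$-submodules $Z\subset Y\subset F$.

Since $\widetilde F\otimes_E\Omega=F\otimes\Omega$, the pair $(Z\otimes\Omega,Y\otimes\Omega)$ is a proper splitting of $F\otimes\Omega$. In particular $Z$ is a subalgebra of $F$, hence free, and $Y$ is a $Z$-submodule. The $U(Z)$-module $Y/Z$ embeds in the free module $(Y/Z)\otimes\Omega$, so it is free. Lift a basis of it to elements $u_j\in Y$. Over $\Omega$, they differ from the family defining the splitting by a substitution $u\mapsto p\cdot u+z$, where $p$ is an invertible matrix over $U(Z)\otimes\Omega$ and $z$ has entries in $Z\otimes\Omega$. Such a substitution is an automorphism. So $Z*\Lie(u)\to F$ is an isomorphism over $\Omega$, and therefore over $\K$.
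\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We use induction on the rank of $F$, rank zero being trivial. Let $(Z,Y)$ be a $G$-stable proper splitting. By induction $Z$ has a weighted basis with $G$-stable filtration. This gives a $G$-stable filtration of $U(Z)$, whose associated graded algebra is free.

Put $M=Y/Z$, a free $U(Z)$-module of finite rank. Its dual $\Hom_{U(Z)}(M,U(Z))$ is a rational $G$-module, since it embeds in $\Hom_\K(M_0,U(Z))$ for a finite-dimensional $G$-submodule $M_0$ generating $M$. Choose a finite-dimensional $G$-submodule $W$ of the dual which contains a dual basis. Evaluation embeds $M$ equivariantly in the free module $U(Z)\otimes W^*$. Filter the latter by the degree in $U(Z)$, and give $M$ the induced filtration, which is $G$-stable.

The module $\gr M$ is a graded submodule of a free module, so it has a homogeneous basis. Lift this basis to elements $u_j\in Y$, and let $d_j\geq0$ be their degrees in $M$. The $u_j$ give a basis of $M$, and
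\[
M_{\le d}=\bigoplus_jU(Z)_{\le d-d_j}\cdot u_j.
\]
As in the previous proof, $F=Z*\Lie(u)$. For $g\in G(\Kb)$ we have $gu_j=\sum_lp_{jl}\cdot u_l+z_j$, with $\deg p_{jl}\le d_j-d_l$ and $z_j\in Z\otimes\Kb$. The action is rational, so there is a number $c>0$ with $\deg z_j\le c$ for all $j$ and $g$. Give $u_j$ the weight $d_j+c$. Then $G$ does not raise the degree of any generator, so it preserves the filtration of this weighted basis of $F$.

Suppose finally that $G$ is reductive. For each weight $d$ choose a $G$-stable complement $V_d$ of $F_{<d}+([F,F]\cap F_{\le d})$ in $F_{\le d}$. The leading terms of the $V_d$ span a complement of the commutator subalgebra in the free graded Lie algebra $\gr F$. They therefore generate $\gr F$ freely. Hence the $G$-submodule $\bigoplus V_d$ generates $F$ freely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A finite group $G$ is reductive, so by Theorem~\ref{main2} the algebra $F$ is freely generated by a $G$-submodule $V$. Let $\varphi$ be an automorphism of $F$ sending $x_1,\dots,x_n$ to a basis of $V$. Then $\varphi^{-1}G\varphi\subset\GL_n(\K)$.
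\end{proof}

\end{document}
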